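\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb C)}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ax}{\operatorname{Ax}}

\title[Even elliptic pairs and a central half-turn]{A short proof of the classification of Kleinian groups with two elliptic generators of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martin and Schillewaert have shown that a non-elementary Kleinian group
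generated by two elliptics of even order is either the free product of
the two cyclic groups or the group of an elliptic Heckoid orbifold. We
give a short proof of their theorem, including the placement of the
generators, geometric finiteness and rigidity. The half-turn that
inverts both generators acts trivially on the dihedral group obtained
by killing their squares, and this settles all even orders at once.
Geometric finiteness is deduced from the topology of the quotient, so
no density theorem is required.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

We give a new proof of the classification, due to Martin and
Schillewaert \cite{MS}, of the non-free Kleinian groups generated by
two elliptics of even order. The quotient of hyperbolic space by such a
group is described by a two-bridge knot or link with at most two
tunnels. As in \cite{MS}, the orbifolds that arise are called
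\emph{elliptic Heckoid orbifolds}.

The cyclic group of order $n$ is denoted by $C_n$, and the axis of an
elliptic $g$ by $\ax(g)$. An elliptic of order $n$ in a discrete group
is \emph{primitive} if it rotates through $2\pi/n$ and generates the
pointwise stabilizer of its axis. A \emph{turnover} is a sphere with
three cone points.

\begin{theorem}[Main theorem, {\cite[Theorem~1.1]{MS}}]\label{thm:main}
Let $g_1,g_2\in\PSL$ be elliptics of even orders $p_0,q_0$. Assume that
$\Gamma=\langle g_1,g_2\rangle$ is discrete and non-elementary, and that
the natural map $C_{p_0}*C_{q_0}\to\Gamma$ has nontrivial kernel.
\begin{enumerate}[\upshape(1)]
\item The elements $g_1,g_2$ are powers of primitive elliptics $a,b$
that generate $\Gamma$. The orders $p,q$ of $a,b$ are multiples of
$p_0,q_0$.
\item As an oriented orbifold, $\HH^3/\Gamma$ is the interior of a
compact orbifold $Q$ belonging to one of the families
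\[
 \mathcal L(r)_{p,q},\qquad \mathcal M_0(r;d)_{p,q},\qquad
 \mathcal M_1(r;m)_p,\qquad \mathcal M_2(r;m)_{p,q}
\]
of Table~\ref{tab:models}. Thus $\Gamma\cong\pi_1(Q)$. The elements
$a,b$ are meridians of the marked edges, placed as in
Theorem~\ref{thm:spatial}.
\item The group $\Gamma$ is geometrically finite. Its cusps correspond
to the Euclidean components of $\partial Q$, and its conformal boundary
consists of turnovers. Every complete hyperbolic structure on the
oriented interior of $Q$ has holonomy conjugate to $\Gamma$ in $\PSL$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The four families. Each graph consists of a two-bridge knot or
link $K(r)$, $r\in\mathbb Q$, and the listed tunnels. The terms are
explained in Section~\ref{sec:models}.}\label{tab:models}
\centering\small
\begin{tabular}{@{}p{.15\textwidth}p{.28\textwidth}p{.50\textwidth}@{}}
\toprule
Family & Tunnels & Link edges\\
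\midrule
$\mathcal L(r)_{p,q}$ & none &
two marked components of weights $p,q$, or a knot of weight $p=q$
carrying both marks\\[4pt]
$\mathcal M_0(r;d)_{p,q}$ & $\tau_-$ of weight $d\ge2$ &
two marked edges of weights $p,q$\\[4pt]
$\mathcal M_1(r;m)_p$ & $\tau_-$ of odd weight $m\ge3$ &
$K(r)$ is a knot; one edge has weight $p=q$ and carries both marks, and
the other has weight $2$\\[4pt]
$\mathcal M_2(r;m)_{p,q}$ & $\tau_+$ of weight $2$, and\newline
$\tau_-$ of odd weight $m\ge3$ &
two marked edges of weights $p,q$ with no common end, and two edges of
weight $2$\\
\bottomrule
\end{tabular}
\end{table}

The argument falls into three parts. First we lower the orders of $a$
and $b$ to two, with no prior information about the ends of the
quotient. The new orbifold has dihedral group
$D=\Gamma/\nc{a^2,b^2}$. This group is finite and acts linearly on
$S^3$, which exhibits the two-bridge link and its tunnels. Next we use
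the half-turn $h$ about the common perpendicular of the two axes. Since
$h$ inverts $a$ and $b$, it \emph{centralizes} $D$. When there are two
tunnels, $h$ lies in $\Gamma$, while the meridians of the link are not
central in $D$. Inspecting a single edge under the axis of $h$ then
determines the model (Proposition~\ref{prop:key}). Finally, the first
part shows that every end has a turnover as cross-section. Geometric
finiteness and uniqueness follow from the rigidity of triangle groups.

The use of the centrality of $h$ is the main new point. It makes the
separate treatment of the orders $(4,4)$ and $(2,4)$ in
\cite[Sections~8 and~9]{MS} unnecessary, and with it the trace bounds,
the exchanging half-turn, J\o rgensen's inequality and the index-two
cover used there. Putting the topology first removes trace rigidity,
the density theorem, and the need for pared cores. We also do not
assume the classification of dihedral orbifolds or of their symmetries
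from \cite{AOPSY}. Besides textbook facts, the proof uses only the
general results stated in Theorems~\ref{thm:inputs}
and~\ref{thm:rigidity}.

The framework comes from earlier work. Boileau and Zimmermann \cite{BZ}
and Adams \cite{Adams} recognized two-bridge links through dihedral
quotients. Agol \cite{Agol} announced the classification of non-free
groups with two parabolic generators. Akiyoshi, Ohshika, Parker, Sakuma
and Yoshida \cite{AOPSY} proved it by orbifold surgery, using the
Heckoid orbifolds described by Lee and Sakuma \cite{LS}. The inverting
half-turn is classical, and is applied to parabolic pairs in
\cite{AOPSY} and, at Boileau's suggestion, in \cite{ALSS}. From
\cite{MS} we take the surgery on even elliptics, the statement that
$h\in\Gamma$ in the two-tunnel case, and the idea of following the axis
of $h$ through the singular set. Our conjugacy arguments in $D$ are a
form of the mod-two homology arguments of \cite{AOPSY,MS}. Elzenaar
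\cite{Elzenaar} refers to related work of Chesebro, Martin and
Schillewaert on cofinite groups, which we have not seen.

Section~\ref{sec:setup} fixes the conventions.
Section~\ref{sec:spatial} states the spatial classification, which is
proved in Sections~\ref{sec:dihedral} and~\ref{sec:halfturn}.
Section~\ref{sec:ends} treats the ends and completes the proof of
Theorem~\ref{thm:main}.

\section{Compact cores and weighted graphs}\label{sec:setup}

\subsection{Orbifold conventions}

Orbifolds are orientable, $\pi_1(X)$ is the orbifold fundamental group,
and $|X|$ is the underlying space. The singular set of a $3$-orbifold
is a graph, possibly with circle components. Its \emph{edges} are the
components that remain when the vertices are removed, and the
\emph{weight} of an edge is the order of its local group. Each vertex
is trivalent, and its weights form a \emph{spherical} triple, meaning
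that their reciprocals have sum greater than one. The spherical triples
are
\begin{equation}\label{eq:triples}
 (2,2,k)\quad(k\ge2),\qquad(2,3,3),\qquad(2,3,4),\qquad(2,3,5).
\end{equation}
The group $\pi_1(X)$ is obtained from the group of the complement of
the singular set by imposing $\mu^k=1$ for the meridian $\mu$ of each
edge of weight $k$. Killing all meridians gives $\pi_1(|X|)$.

A closed $2$-orbifold is \emph{bad} if it is a sphere with one cone
point, or with two of different orders. A $3$-orbifold is
\emph{irreducible} if it has no bad $2$-suborbifold and each spherical
$2$-suborbifold bounds the quotient of a ball by a finite rotation
group.

\begin{theorem}[Topological inputs]\label{thm:inputs}\leavevmode
\begin{enumerate}[\upshape(a)]
\item \textup{(Tameness.)} If $\Gamma<\PSL$ is discrete and finitely
generated, then $\HH^3/\Gamma$ is the interior of a compact irreducible
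orbifold \cite{AgolTame,CG}; for groups with torsion see
\cite{Bowditch} and \cite[Section~5]{AOPSY}.
\item \textup{(Orbifold theorem.)} A compact $3$-orbifold without bad
$2$-suborbifolds is finitely covered by a manifold, so its local groups
inject into its fundamental group. A smooth, orientation-preserving,
non-free action of a finite group on $S^3$ is conjugate to an
orthogonal action \cite[Corollaries~1.3 and~1.1]{BLP}.
\item \textup{(Poincar\'e conjecture.)} A closed simply connected
$3$-manifold is diffeomorphic to $S^3$ \textup{(Perelman; see
\cite{MT})}.
\item \textup{(Equivariant sphere and loop theorems.)} Let $X$ be a
compact irreducible $3$-orbifold. Every finite regular manifold cover
of $X$ is irreducible. If a component $T$ of $\partial X$ is not
$\pi_1$-injective, then some simple loop in $T$ bounds a properly
embedded disc with at most one cone point in $X$, but bounds no disc
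with at most one cone point in $T$ \cite{MSY,MY},
\cite[Chapter~3]{BMP}.
\item \textup{(Smith.)} The fixed set of an orientation-preserving
homeomorphism of $S^3$ of order two is empty or a circle \cite{Smith}.
\end{enumerate}
\end{theorem}

\subsection{Two-bridge graphs and their realizations}\label{sec:models}

The quotient of the solid torus $S^1\times B^2\subset\mathbb C^2$ by
complex conjugation is a ball. The two fixed diameters project to a
trivial two-string tangle, and the core circle projects to its
\emph{tunnel}, an arc joining the two strings. Gluing two such tangles
along their boundaries gives a two-bridge knot or link $K(r)\subset S^3$
with tunnels $\tau_+,\tau_-$; the slope convention is that of
\cite[Section~2]{AOPSY}. If the double branched cover has finite
fundamental group, of order $v$, then $r$ is rational with denominator
$v$, and $K(r)$ is a knot exactly when $v$ is odd. The names of the
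tunnels may be exchanged at the cost of changing $r$.

Give the tunnels weights $d_\pm\ge1$, and erase a tunnel of weight $1$
together with its vertices. The edges of the resulting graph that lie
in $K(r)$ are the \emph{link edges}. If one tunnel remains, there are
two link edges. If both remain, there are four, and \emph{each has one
end on $\tau_+$ and the other on $\tau_-$}, because the strings of the
two tangles alternate along $K(r)$. We write $\mathcal O(r;d_+,d_-)$
for the orbifold in which every link edge has weight $2$.

The \emph{realization} of a weighted trivalent graph in $S^3$ is the
compact orbifold obtained by removing a small open ball about each
nonspherical vertex. Table~\ref{tab:models} defines the four families
as realizations. For a two-component link, \cite{AOPSY,MS} single out a
standard pair of marked edges in $\mathcal M_2$. Any pair with no
common end is standard for the slope $r$ or $r+1$
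\cite[Remark~3.5(3)]{AOPSY}, so the family is the same.

\section{The spatial classification}\label{sec:spatial}

The following is assumed until the end of Section~\ref{sec:halfturn}.

\begin{hypothesis}\label{hyp:main}
The primitive elliptics $a,b$ have even orders $p\le q$ and generate
the non-elementary discrete group $\Gamma<\PSL$. The natural map
$C_p*C_q\to\Gamma$ is not injective.
\end{hypothesis}

Two involutions generate a virtually cyclic group, so $q\ge4$. The
group $C_p*C_q$ is finitely generated and residually finite, hence
Hopfian. Therefore
\begin{equation}\label{eq:nonfree}
 \Gamma\not\cong C_p*C_q .
\end{equation}

Let $\pi:\HH^3\to O=\HH^3/\Gamma$ be the projection, and let $Q$ be a
compact orbifold with interior $O$, as in Theorem~\ref{thm:inputs}(a).
Choose \emph{marked edges} $e_a,e_b$ meeting $\pi(\ax(a))$ and
$\pi(\ax(b))$. They have weights $p,q$ and meridians $a,b$. A projected
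axis can change edges only at a vertex, and only to an edge of the same
weight. No triple in \eqref{eq:triples} has two entries greater than
$3$, so $e_b$ is the only edge meeting $\pi(\ax(b))$. There can be a
choice of $e_a$ only if $p=2$.

\begin{theorem}[Spatial classification, {\cite[Theorem~4.1]{MS}}]
\label{thm:spatial}
The orbifold $Q$ is the realization of a graph $\Pi$ consisting of
$K(r)$, for some $r\in\mathbb Q$, and tunnels of coprime weights
$1\le d_+\le d_-$. The marked edges are link edges, and all other link
edges have weight $2$. One of the following holds.
\begin{enumerate}[\upshape(I)]
\item There is no tunnel. Every component of $K(r)$ is marked, and
$Q=\mathcal L(r)_{p,q}$ is closed.
\item There is one tunnel. Either $e_a\ne e_b$ and
$Q=\mathcal M_0(r;d_-)_{p,q}$, or else $e_a=e_b$, $K(r)$ is a knot,
$d_-$ is odd, $p=q$ and $Q=\mathcal M_1(r;d_-)_p$.
\item There are two tunnels. Then $d_+=2$, $d_-$ is odd, and
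$Q=\mathcal M_2(r;d_-)_{p,q}$. If $p\ge4$, the marked edges have no
common end. If $p=2$, then $\ax(a)$ runs along exactly the two link
edges at the end of $\tau_-$ that is not on $e_b$, and $e_a$ can be
chosen to have no end in common with $e_b$.
\end{enumerate}
\end{theorem}

\section{The dihedral quotient}\label{sec:dihedral}

No component of $\partial Q$ is bad or spherical, since $Q$ is
irreducible and $\Gamma$ is infinite. Change the weights of $e_a$ and
$e_b$ to $2$. The vertices remain spherical. A boundary component that
becomes spherical is a turnover, and we attach the cone on it, creating
a new vertex. The result is a compact orbifold $Z$ with no spherical
boundary component. Its edges correspond to those of $Q$, and the
complement of its singular set has the same fundamental group as
before. As $p$ and $q$ are even,
\[
 \pi_1(Z)=D:=\Gamma/\nc{a^2,b^2}.
\]
This group is generated by two meridians, so $|Z|$ is simply connected.

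The results of this section are special cases of
\cite[Lemma~6.4, Theorem~4.1 and Proposition~12.2]{AOPSY}. Our
situation allows direct proofs.

\begin{lemma}\label{lem:spheres}
A sphere in the interior of $|Z|$ that crosses the singular set at most
twice bounds a ball which meets the singular set in an unknotted arc of
a single edge, or not at all. In particular, $Z$ has no bad
$2$-suborbifold.
\end{lemma}

\begin{proof}
The sphere misses the new vertices, so it can be pushed radially out of
the attached cones. With the original weights it is then a bad or
spherical suborbifold of $Q$. Irreducibility of $Q$ provides the ball.
\end{proof}

By Theorem~\ref{thm:inputs}(b), the local groups of $Z$ inject into
$D$. Hence the images $A,B$ of $a,b$ are involutions, and $D$ is
dihedral. Put $R=\langle BA\rangle$ and $n=|R|\in\{1,2,\dots,\infty\}$.
Then $R$ has index two, and $D\setminus R$ consists of involutions. We
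use two elementary facts.
\begin{itemize}
\item[(D1)] If $n$ is even or infinite, then $A$ and $B$ are not
conjugate in $D$. In particular $e_a\ne e_b$.
\item[(D2)] If $n\ge3$, then no element of $D\setminus R$ is central.
\end{itemize}

\begin{lemma}\label{lem:finite}
The group $D$ is finite.
\end{lemma}

\begin{proof}
Suppose that $n=\infty$. Every nontrivial finite subgroup of $D$ then
has order two and meets $R$ trivially. So $Z$ has no vertex, no cone
was attached, and the double cover $Y\to Z$ corresponding to $R$ is a
manifold. This cover is branched over the whole singular set, so any
sphere crosses that set an even number of times. A spherical
suborbifold therefore has at most two cone points, and $Z$ is
irreducible by Lemma~\ref{lem:spheres}. By
Theorem~\ref{thm:inputs}(d), $Y$ is irreducible. Being compact and
orientable with $\pi_1(Y)\cong\mathbb Z$, it is a solid torus
\cite[Theorem~5.2]{Hempel}.

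The boundary of the simply connected manifold $|Z|$ consists of
spheres. Hence $\partial Z$, which is doubly covered by the torus
$\partial Y$, is a sphere with four cone points. Its group contains
$\mathbb Z^2$, so it is not $\pi_1$-injective.
Theorem~\ref{thm:inputs}(d) gives a disc with at most one cone point
whose boundary separates the four cone points into pairs. By parity the
disc has no cone point. It cuts $|Z|$ into two pieces, each bounded by
a sphere with two cone points. Applying Lemma~\ref{lem:spheres} to
parallel copies of these spheres shows that each piece is a ball with
one unknotted singular arc. By (D1) the two arcs are $e_a$ and $e_b$.
Restoring their weights gives $\Gamma\cong C_p*C_q$, contrary to
\eqref{eq:nonfree}.
\end{proof}

\begin{proposition}\label{prop:model}
We have $Z\cong\mathcal O(r;d_+,d_-)$, where $d_+,d_-$ are coprime, $r$
is rational with denominator $v$, and $n=vd_+d_-$. The meridians of
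link edges lie in $D\setminus R$, and those of tunnels lie in $R$. In
particular, $e_a$ and $e_b$ are link edges.
\end{proposition}

\begin{proof}
The universal cover of $Z$ is a compact simply connected manifold. A
component of its boundary would be a sphere covering a spherical
component of $\partial Z$, so it is closed. By
Theorem~\ref{thm:inputs}(b) and (c), $Z=S^3/D$ with
$D<\mathrm{SO}(4)$.

Each of the involutions $A,B$ fixes a plane in $\mathbb R^4$. By the
singular value decomposition (Jordan's principal angles), these planes
have orthonormal bases $x_1,x_2$ and $y_1,y_2$ with $x_1\perp y_2$ and
$x_2\perp y_1$. So $\mathbb R^4$ is the orthogonal sum of a plane
containing $x_1,y_1$ and a plane containing $x_2,y_2$. On each summand
$A$ and $B$ act as reflections. In suitable complex coordinates,
\[
 A(z,w)=(\bar z,\bar w),\qquad BA(z,w)=(\zeta z,\omega w).
\]
Thus $D$ preserves the solid tori $V_+=\{|w|\le|z|\}$ and
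$V_-=\{|z|\le|w|\}$ in $S^3$, and $R$ acts freely away from their
cores. Let $R_\pm\le R$ be the pointwise stabilizer of the core of
$V_\pm$, and let $d_\pm$ be its order. These subgroups of a cyclic
group intersect trivially, so $d_+$ and $d_-$ are coprime.

Identify $V_+$ with $S^1\times B^2$ by rescaling. The order of $\zeta$
is $k=n/d_+$, and $\omega^{d_+}=\zeta^{-j}$ for some $j$ because
$\omega^n=1$. The self-map
\[
 (z,w)\longmapsto(z^k,z^jw^{d_+})
\]
of $S^1\times B^2$ has the $R$-orbits as its fibres and commutes with
complex conjugation. Hence $V_+/D$ is a trivial tangle with strings of
weight $2$ and tunnel of weight $d_+$. The same applies to $V_-$, and
so $Z\cong\mathcal O(r;d_+,d_-)$. The double branched cover of $K(r)$
is $|S^3/R|$, whose fundamental group $R/R_+R_-$ has order
$v=n/(d_+d_-)$. Finally, $K(r)$ is the image of the fixed circles of
the elements of $D\setminus R$, and the tunnels are the images of the
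cores. This gives the assertion about meridians.
\end{proof}

Label the tunnels so that $d_+\le d_-$, and let $\Pi\subset S^3$ be the
singular graph of $Z$ with the weights $p,q$ restored. Since $Z$ is
closed, every component of $\partial Q$ was coned off. So $\partial Q$
consists of nonspherical turnovers, and $Q$ is the realization of
$\Pi$. The space $|O|$ is $S^3$ minus the nonspherical vertices of
$\Pi$, and $S^3$ is its end compactification. From now on all weights
are those of $\Pi$. Note that every link edge has even weight.

\begin{proof}[Proof of Theorem~\ref{thm:spatial} when $d_+=1$]
If $e_a=e_b$, then $p=q$, and $n=vd_-$ is odd by (D1). So $K(r)$ is a
knot and $d_-$ is odd. This gives $\mathcal L(r)_{p,p}$ if $d_-=1$, and
$\mathcal M_1(r;d_-)_p$ otherwise. If $e_a\ne e_b$, these are all the
link edges. This gives $\mathcal L(r)_{p,q}$ if $d_-=1$, and
$\mathcal M_0(r;d_-)_{p,q}$ otherwise.
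\end{proof}

\section{The central half-turn}\label{sec:halfturn}

In this section both tunnels are present, so $2\le d_+<d_-$ and
$n\ge6$.

Since $\Gamma$ is non-elementary, $\ax(a)$ and $\ax(b)$ have no common
point in $\HH^3$ or at infinity. Let $\ell$ be their common
perpendicular, with feet $P_a\ne P_b$, and let $h$ be the half-turn
about $\ell$. It reverses both axes, so
\[
 hah^{-1}=a^{-1},\qquad hbh^{-1}=b^{-1}.
\]
Thus $h$ normalizes $\Gamma$ and $\nc{a^2,b^2}$. As $A$ and $B$ are
involutions,
\begin{equation}\label{eq:central}
 \text{conjugation by $h$ induces the identity on $D$.}
\end{equation}

\begin{lemma}\label{lem:h}
The half-turn $h$ belongs to $\Gamma$, and its image in $D$ is central.
\end{lemma}

\begin{proof}
The isometry of $O$ induced by $h$ extends to an orientation-preserving
homeomorphism $\hat h$ of the end compactification $S^3$. It preserves
the weighted graph $\Pi$ and satisfies $\hat h^2=1$. If $\mu$ is a
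meridian of an edge $e$, then $h\mu h^{-1}$ is a meridian of
$\hat h(e)$, with the same image in $D$ by \eqref{eq:central}. So
$\hat h$ sends tunnels to tunnels, by Proposition~\ref{prop:model}. It
preserves each of them because $d_+\ne d_-$. It also preserves $e_b$,
because $h$ preserves $\ax(b)$.

Hence $\hat h$ fixes the unique vertex common to $e_b$ and $\tau_+$. It
preserves two of the three edges at this vertex, and therefore all
three. Their closures are arcs, and an involution of an arc that fixes
an endpoint is the identity. The fixed set of $\hat h$ thus contains a
tripod, so $\hat h=1$ by Theorem~\ref{thm:inputs}(e). Every point of
$\HH^3$ is then fixed by one of the countably many isometries
$\gamma h$, $\gamma\in\Gamma$, and so one of them is trivial.
Centrality follows from \eqref{eq:central}.
\end{proof}

\begin{proposition}\label{prop:key}
We have $d_+=2$. At least one of the edges $\tau_+,e_a,e_b$ has
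spherical vertices at both ends.
\end{proposition}

\begin{proof}
The stabilizers of $P_a$ and $P_b$ in $\Gamma$ contain
$\langle a,h\rangle$ and $\langle b,h\rangle$, so they are not cyclic.
Travel along $\ell$ from $P_b$ towards $P_a$, and stop at the next
point $P$ with noncyclic stabilizer. The open segment from $P_b$ to $P$
projects onto an edge $e$. Its ends $\pi(P_b)$ and $\pi(P)$ are
vertices of $O$, so both are spherical. Since $h$ fixes the segment,
the weight of $e$ is an even number $2k$, and $h=\mu^k$ for a meridian
$\mu$ of $e$.

Suppose that $e$ is a tunnel. The three weights at $\pi(P_b)$ are then
all even, and one of them belongs to $e_b$ and equals $q\ge4$. By
\eqref{eq:triples} the other two equal $2$. So $e=\tau_+$ and $d_+=2$.

Suppose that $e$ is a link edge. The image of $\mu$ in $D$ is an
involution outside $R$, which is not central by (D2). The image of
$\mu^k=h$ is central, so $k$ is even. Thus $e$ has weight at least $4$
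and is a marked edge. Each tunnel meets $e$ at a spherical vertex, so
$d_\pm\le3$ by \eqref{eq:triples}. Again $d_+=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spatial} when $d_+\ge2$]
By Proposition~\ref{prop:key}, $d_+=2$. Hence $m=d_-$ is odd and $n$ is
even, so $A$ and $B$ are not conjugate. The local group of $Z$ at an
end of $\tau_-$ is dihedral of order $2m$, and all its involutions are
conjugate. Therefore $e_a$ and $e_b$ have no common end on $\tau_-$.

If they have a common end on $\tau_+$, then the three edges at that
vertex are $\tau_+,e_a,e_b$. By Proposition~\ref{prop:key} the vertex
is spherical. Its weights are $(2,p,q)$ with $p,q$ even and $q\ge4$, so
$p=2$. This proves (III) for $p\ge4$.

Let $p=2$, and let $e'$ be the second link edge at the end of $e_a$ on
$\tau_-$. That end is not on $e_b$, so its weights are $(2,2,m)$. As
$m$ is odd, the projected axis of $a$ passes there from $e_a$ to $e'$.
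The other ends of $e_a$ and $e'$ have weights $(2,2,2)$ or $(2,2,q)$.
In the corresponding local groups every rotation axis is reversed by
some element, so the projected axis turns back at these ends. It
therefore runs along exactly $e_a$ and $e'$, and either edge may be
marked without changing $\Pi$. If $K(r)$ has two components, these two
edges make up the component that misses $e_b$. If $K(r)$ is a knot,
they arrive at different ends of $\tau_+$, and one of them has no end
in common with $e_b$.
\end{proof}

\section{Ends and geometric uniqueness}\label{sec:ends}

Write $\Omega(\Gamma)$ for the domain of discontinuity. The last input
is classical.

\begin{theorem}[Mostow--Prasad, Marden]\label{thm:rigidity}
Let $\theta:\Gamma\to\Gamma'$ be an isomorphism of non-elementary
geometrically finite Kleinian groups. Then $\theta$ is conjugation by
an element of $\PSL$ in each of the following cases.
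\begin{enumerate}[\upshape(a)]
\item Both groups have finite covolume, and $\theta$ is induced by an
orientation-preserving homeomorphism of the quotient orbifolds
\cite{Mostow,Prasad}.
\item $\Omega(\Gamma)\ne\varnothing$, and there is a conformal bijection
$f:\Omega(\Gamma)\to\Omega(\Gamma')$ with $f\gamma=\theta(\gamma)f$ for
all $\gamma\in\Gamma$ \cite[Theorem~8.1]{Marden}.
\end{enumerate}
\end{theorem}

The case with torsion follows from the torsion-free case. Indeed,
Selberg's lemma gives a torsion-free normal subgroup of finite index,
and its centralizer in $\PSL$ is trivial.

\begin{lemma}\label{lem:ends}
Let $\Gamma$ be a non-elementary Kleinian group such that
$\HH^3/\Gamma$ is the interior of a compact orbifold $Q$ bounded by
nonspherical turnovers. Then $\Gamma$ is geometrically finite. Its
cusps have rank two and correspond to the Euclidean components of
$\partial Q$. Its conformal boundary consists of one turnover for each
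hyperbolic component of $\partial Q$.
\end{lemma}

\begin{proof}
Let $T$ be a component of $\partial Q$. Every simple loop in $T$ bounds
a disc in $T$ with at most one cone point, so $T$ is $\pi_1$-injective
by Theorem~\ref{thm:inputs}(d). Choose disjoint closed collars of the
ends, and let $U\subset\HH^3$ be a component of the preimage of the
collar $T\times[0,\infty)$. Its stabilizer $\Delta$ is isomorphic to
$\pi_1(T)$, and $\gamma U\cap U=\varnothing$ for
$\gamma\in\Gamma\setminus\Delta$.

If $T$ is Euclidean, then $\Delta$ is virtually $\mathbb Z^2$ and acts
cocompactly on a horosphere. If $T$ is hyperbolic, then $\Delta$ is
non-elementary and is generated by two elliptics with elliptic product.
All its traces are therefore real, so it preserves a plane
\cite[Theorem~5.2.1]{Beardon}, on which it acts as a Fuchsian triangle
group. In both cases signed distance from the invariant surface gives
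$\HH^3/\Delta\cong T\times\mathbb R$. The subset $U/\Delta$ is closed,
has compact frontier and has one end. So it agrees, outside a compact
set, with one half of this product.

In the Euclidean case that half is the cusp. Otherwise $U$ would
contain the complement of a horoball and meet all its translates,
forcing $\Gamma=\Delta$. In the hyperbolic case that half is a funnel,
covered by a half-space. The open disc $\Omega_U$ at infinity of this
half-space lies in $\Omega(\Gamma)$, since $U$ contains no translate of
itself other than those by $\Delta$ and meets no other. Its boundary is
the limit set of $\Delta$. So $\Omega_U$ is a component of
$\Omega(\Gamma)$, with stabilizer $\Delta$ and quotient a turnover.

Thus $\HH^3/\Gamma$ is the union of a compact set and finitely many
rank-two cusps and funnels. The convex core does not enter the funnels
beyond their bounding planes, so it is compact once these cusps are
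removed. Hence $\Gamma$ is geometrically finite and has no other cusp.
A geodesic ray ending in $\Omega(\Gamma)$ projects to a proper ray that
does not go out a cusp. It therefore goes out a funnel, and the discs
$\Omega_U$ exhaust $\Omega(\Gamma)$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $\Gamma$ be as in Lemma~\ref{lem:ends}, and let $\Gamma'<\PSL$ be
discrete. If there is an orientation-preserving orbifold homeomorphism
$\HH^3/\Gamma\to\HH^3/\Gamma'$, then the induced isomorphism
$\theta:\Gamma\to\Gamma'$ is conjugation by an element of $\PSL$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:ends} applies to both groups, and we use corresponding
collars. If no component of $\partial Q$ is hyperbolic, apply
Theorem~\ref{thm:rigidity}(a). Otherwise lift the homeomorphism to a
$\theta$-equivariant map $F:\HH^3\to\HH^3$, and consider $U$ and
$\Delta$ over a hyperbolic end. Fuchsian triangle groups are rigid, so
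$\theta|_\Delta$ is conjugation by a unique $f_U\in\PSL$.

We check that $f_U$ sends $\Omega_U$ to $\Omega_{F(U)}$ rather than to
the opposite disc. Choose an elliptic $x\in\Delta$ of order at least
$3$. Its axis is perpendicular to the plane of $\Delta$, so exactly one
of its ends lies in $U$, and that end tends to $\Omega_U$. The sense of
rotation of $x$, through an angle less than $\pi$, directs this axis,
and orientation-preserving conjugacies respect the direction. Hence $F$
and $f_U$ send the chosen end to the same end of $\ax(\theta(x))$. That
end lies in $F(U)$, as required.

By uniqueness, $f_{\gamma U}=\theta(\gamma)f_U\gamma^{-1}$ for
$\gamma\in\Gamma$. The maps $f_U|_{\Omega_U}$ therefore form an
equivariant conformal bijection $\Omega(\Gamma)\to\Omega(\Gamma')$, and
Theorem~\ref{thm:rigidity}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a,b$ be primitive elliptics with the same axes as $g_1,g_2$. Then
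$g_1,g_2$ are powers of $a,b$, which gives (1) and shows that $p,q$ are
even. By normal forms, $C_{p_0}*C_{q_0}$ embeds in $C_p*C_q$,
compatibly with the maps to $\Gamma$. So $C_p*C_q\to\Gamma$ is not
injective, and Hypothesis~\ref{hyp:main} holds after exchanging $a$ and
$b$ if necessary. Theorem~\ref{thm:spatial} gives (2). The boundary of
$Q$ consists of nonspherical turnovers, so Lemma~\ref{lem:ends} and
Proposition~\ref{prop:unique} give (3).
\end{proof}

\begin{remark}
The parity of $p_0,q_0$ was used only to make $p,q$ even. We therefore
also recover the extension noted in \cite{MS}, in which $g_1,g_2$ have
any finite orders and the pointwise stabilizers of their axes have even
order.
\end{remark}

\end{document}
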